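\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{subsection}
\theoremstyle{plain}
\newtheorem*{thm*}{Theorem}
\newtheorem*{lem*}{Lemma}
\newtheorem*{prop*}{Proposition}
\newtheorem*{cor*}{Corollary}
\theoremstyle{definition}
\newtheorem*{conj*}{Conjecture}
\theoremstyle{remark}
\newtheorem*{rem*}{Remarks}
\renewcommand{\labelenumi}{\textup{(\alph{enumi})}}
\newcommand{\bu}{\mathbf u}
\newcommand{\bv}{\mathbf v}
\newcommand{\bx}{\mathbf x}
\newcommand{\by}{\mathbf y}
\newcommand{\bz}{\mathbf z}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}

\begin{document}
\title{On flip distance and Hamming distance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Two rhombus tilings of a zonogon with $k\geq 3$ edge directions are shown to be connected by at most $k-2$ times as many flips as their Hamming distance. This gives a constant factor approximation of flip distance for each fixed $k$. Linear bounds of the same kind are proved for the number of braid moves, commutations included, between reduced words of a permutation with no long decreasing subsequence, and between reduced words in any Coxeter group of finite rank. If squares of generators may also be inserted and deleted, one absolute constant serves for all permutations.
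\end{abstract}
\maketitle

\section*{Introduction}
Any two rhombus tilings of a zonogon are connected by flips of hexagons \cite{Ken}. A tiling gives a sign to every triangle formed by its ribbons, and a flip changes exactly one sign. The flip distance between two tilings is therefore at least their Hamming distance, the number of triangles on which they disagree.

Bodini, Fernique, Rao and R\'emila \cite{BFRR} investigated how sharp this bound is. They proved equality for at most four edge directions, and showed that it can fail for five or more; an example with six directions goes back to Felsner and Weil \cite{FW}. Marc \cite{Marc} recently proved that computing flip distance is NP-hard when the number of directions is part of the input. The diameters of the flip graphs are known \cite{GMS}, but say little about nearby tilings. These works leave open whether flip distance is at most a constant multiple of Hamming distance, already for the five directions of the Penrose rhombi.

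There is a parallel problem for reduced words, in which commutations are counted too. Autord and Dehornoy \cite{AD} gave the analogous lower bound and asked whether it is always attained. Reiner and Roichman \cite{RR} found a counterexample in $S_4$. Again, the size of the discrepancy was not determined.

This paper proves a linear upper bound in both problems for every fixed number of directions. It also proves a linear bound in every Coxeter group of finite rank, and a bound with an absolute constant for a relaxed distance on the reduced words of permutations. No constant independent of the number of directions is obtained for the unrelaxed distances.

Section \ref{S1} states the results, and Section \ref{S2} records what remains unproved. Section \ref{S3} contains an example and Section \ref{S4} some preliminaries. The bounds depending on the number of directions are proved in Sections \ref{S5}--\ref{S6}. Section \ref{S7} treats Coxeter groups by taking closures of unions of inversion sets. Section \ref{S8} replaces closure by a random rounding in order to treat the relaxed distance. General references for Coxeter groups and weak order are \cite{BjBr} and \cite{Bour}.

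\section{Statement of results}\label{S1}

\subsection{Words and wires}\label{ss:wires}
Place wires $1,\ldots,n$ in positions $1,\ldots,n$, from bottom to top. A word in the generators $s_1,\ldots,s_{n-1}$ of $S_n$ is read from left to right, the letter $s_i$ interchanging the wires in positions $i$ and $i+1$. If these wires are $a$ and $b$, the letter is called the \emph{crossing} $ab$. A word is reduced if and only if no two wires cross twice. In a reduced word, the smaller of two wires is the lower one until they cross and the upper one afterwards. All reduced words of $w\in S_n$ have the same set of crossings.

A \emph{triangle} of $w$ is a set of three pairwise crossing wires $x<y<z$. It has sign $+$ in a reduced word if its crossings occur in the order $xy,xz,yz$. Otherwise they occur in the opposite order, and it has sign $-$. For sign $+$, each of $x$ and $z$ passes above the crossing of the other two wires, and $y$ passes below. For sign $-$, ``above'' and ``below'' are interchanged.

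The \emph{width} of $w$ is the largest number of pairwise crossing wires, that is, the length of a longest decreasing subsequence of $w$.

\subsection{Distances}\label{ss:dist}
A \emph{move} is either a \emph{commutation} $s_is_j\leftrightarrow s_js_i$, where $|i-j|\geq2$, or a \emph{flip} $s_is_{i+1}s_i\leftrightarrow s_{i+1}s_is_{i+1}$. Let $\bu,\bv$ be reduced words of $w$. Denote by $d(\bu,\bv)$ the least number of moves, and by $d_3(\bu,\bv)$ the least number of flips, in a sequence of moves from $\bu$ to $\bv$.

Let $h_3(\bu,\bv)$ be the number of triangles with different signs in $\bu$ and $\bv$. Let $h_2(\bu,\bv)$ be the number of pairs of crossings, with no wire in common, which occur in different orders in $\bu$ and $\bv$. Put $h=h_2+h_3$. A flip changes the sign of one triangle, a commutation changes the order of one such pair, and neither changes anything else counted by $h$. Hence $h_3\leq d_3$ and $h\leq d$, as in \cite{AD}.

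\subsection{Rhombus tilings}\label{ss:tilings}
Consider a zonogon with $k$ edge directions and integer side lengths $n_1,\ldots,n_k$. Divide $n=n_1+\cdots+n_k$ wires into consecutive blocks of these sizes, and let $w$ reverse the order of the blocks while preserving the order within each. Then $w$ has width $k$. By \cite{El}, tilings of the zonogon by unit rhombi correspond bijectively to commutation classes of reduced words of $w$. Ribbons correspond to wires and flips to flips. The flip distance and Hamming distance of \cite{BFRR} become $d_3$ and $h_3$.

\subsection{Flip distance and Hamming distance}\label{ss:A}
The main result is the following.

\begin{thm*}
Let $k\geq3$, and let $\bu,\bv$ be reduced words of a permutation of width at most $k$. Then
\[ h_3(\bu,\bv)\leq d_3(\bu,\bv)\leq (k-2)\,h_3(\bu,\bv). \]
A sequence of moves satisfying the upper bound can be found in polynomial time.
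\end{thm*}

\begin{cor*}
Two rhombus tilings of a zonogon with $k\geq 3$ edge directions, at Hamming distance $H$, are connected by at most $(k-2)H$ flips. Their flip distance can be approximated within a factor $k-2$ in polynomial time.
\end{cor*}

\begin{rem*}
For $k=3$ this recovers the classical equality. For $k=4$ the equality proved in \cite{BFRR} is stronger. For $k=5$, the first case in which equality can fail, the ratio of the two distances is at most $3$, whatever the side lengths.
\end{rem*}

\subsection{Counting commutations as well}\label{ss:B}
The procedure used for Theorem \ref{ss:A} also makes few commutations.

\begin{thm*}
Let $k\geq2$, and let $\bu,\bv$ be reduced words of a permutation of width at most $k$. Then
\[ d(\bu,\bv)\leq (4k-7)\bigl(h_2(\bu,\bv)+3h_3(\bu,\bv)\bigr)\leq 3(4k-7)\,h(\bu,\bv). \]
\end{thm*}

\subsection{Coxeter groups of finite rank}\label{ss:C}
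Let $(W,S)$ be a Coxeter system with $S$ finite, and let $\Phi=\Phi_+\cup\Phi_-$ be its standard root system. For $x\in W$, put $\Phi_x=\Phi_+\cap x(\Phi_-)$. A reduced word $\bu$ of $w$, with prefixes representing $1=u_0,u_1,\ldots,u_\ell=w$, lists $\Phi_w$ as $\alpha_1,\ldots,\alpha_\ell$, where $\Phi_{u_i}=\{\alpha_1,\ldots,\alpha_i\}$.

Call a pair of roots \emph{discordant} for two reduced words $\bu,\bv$ of $w$ if the words list it in different orders. Let $\Delta(\bu,\bv)$ be the number of discordant pairs, and $h(\bu,\bv)$ the number of planes spanned by such pairs. Let $d(\bu,\bv)$ be the least number of braid relations needed to transform $\bu$ into $\bv$. For $S_n$, the roots of $\Phi_w$ are the crossings, and these definitions agree with those of \ref{ss:dist} (see \ref{ss:planes}).

\begin{thm*}
There is a constant $C_W$, depending only on $(W,S)$, such that
\[ h(\bu,\bv)\leq d(\bu,\bv)\leq C_W\,h(\bu,\bv) \]
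for any two reduced words $\bu,\bv$ of the same element of $W$.
\end{thm*}

\subsection{An absolute constant for the relaxed distance}\label{ss:D}
For two words representing the same permutation, let $d^\circ$ be the least number of moves needed to transform one into the other when factors $s_is_i$ may be inserted and deleted at no cost. This is area in the Coxeter presentation, with only the braid relations counted.

\begin{thm*}
There is an absolute constant $C$ such that, for every $n$ and any two reduced words $\bu,\bv$ of the same element of $S_n$,
\[ h(\bu,\bv)\leq d^\circ(\bu,\bv)\leq C\,h(\bu,\bv). \]
\end{thm*}

\section{Conjectures}\label{S2}

\subsection{Independence of the width}\label{ss:conj}
The results above suggest the following statement, which is not proved here.

\begin{conj*}
There is an absolute constant $C$ such that $d_3\leq Ch_3$ and $d\leq Ch$ on the reduced words of every permutation.
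\end{conj*}

\begin{rem*}
The intermediate words in the proof of Theorem \ref{ss:D} need not be reduced, so that proof gives no bound for $d$. It does show that the second assertion of the Conjecture is equivalent to boundedness of $d/d^\circ$. For arbitrary arrangements of $n$ pseudolines, Theorem \ref{ss:A} gives only the factor $n-2$.
\end{rem*}

\section{Example: four wires}\label{S3}

\subsection{A discrepancy which changes its place}
Consider the following reduced words of the longest element of $S_4$.
\[
\begin{array}{l|c|cccc}
 &\text{crossings}&123&124&134&234\\ \hline
\bu=s_1s_3s_2s_1s_3s_2&12,34,14,24,13,23&+&+&-&-\\
\bu^*=s_2s_1s_3s_2s_1s_3&23,13,24,14,34,12&-&-&+&+\\
\bv=s_2s_1s_2s_3s_2s_1&23,13,12,14,24,34&-&+&+&+
\end{array}
\]
The word $\bu^*$ arises from $\bu$ by using the exchange condition to obtain the first letter of $\bv$. This takes four flips. It corrects the three triangles on which $\bu$ and $\bv$ disagree, but spoils $124$.

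One may regard the discrepancy at $134$ as having moved to $124$. The proof of Theorem \ref{ss:A} shows that new discrepancies arise only in this way, and that the three wires of a discrepancy each change monotonically. The width then limits the number of times it can move.

\section{Preliminaries}\label{S4}

\subsection{Discordant pairs and planes}\label{ss:planes}
A set of roots is \emph{closed} if it contains every root which is a non-negative linear combination of two of its members. The sets $\Phi_x$ and $\Phi_+\setminus\Phi_x$ are closed for all $x\in W$.

\begin{lem*}
Let $\bu,\bv$ be reduced words of $w\in W$.
\begin{enumerate}
\item If a discordant pair spans the plane $P$, then $\Phi_+\cap P\subseteq\Phi_w$, and $\bu,\bv$ list $\Phi_+\cap P$ in opposite orders.
\item One has $h\leq d$ and $\Delta\leq\binom M2h$, where $M$ depends only on $(W,S)$.
\item For $W=S_n$, one has $h=h_2+h_3$ and $\Delta=h_2+3h_3$.
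\end{enumerate}
\end{lem*}

\begin{proof}
Order $\Phi_+\cap P$ by angle. Each $\Phi_x\cap P$ is an interval whose complement is an interval, so it is an initial or a final segment. Each word therefore lists $\Phi_w\cap P$ monotonically, starting at one end of $\Phi_+\cap P$. Since some pair is discordant, the two words start at different ends. As $\Phi_w$ is closed, (a) follows, and (c) is a consequence.

The roots in $P$ form the root system of a dihedral reflection subgroup (see \cite[6.3]{Dy}), which is finite by (a). Every finite subgroup of $W$ is conjugate into a finite standard parabolic subgroup \cite[Ch.~V, \S4, Ex.~2]{Bour}. So $|\Phi_+\cap P|$ has a bound $M$ depending only on $(W,S)$. Finally, a braid relation reverses a consecutive block of the list lying in one plane. Any other plane contains at most one root of that block, so $h\leq d$.
\end{proof}

\subsection{Colouring the wires}\label{ss:colour}
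Let $w\in S_n$ have width at most $k$. Let $\kappa(b)\in\{1,\ldots,k\}$ be the largest size of a set of pairwise crossing wires with greatest element $b$. If $a<b<c$ and $ab,bc$ are crossings, then so is $ac$. It follows that
\begin{equation}\label{eq:colour}
1\leq\kappa(b)-\kappa(a)\leq k-1\qquad\text{whenever $a<b$ and $ab$ is a crossing.}
\end{equation}
In the setting of \ref{ss:tilings}, $\kappa(b)$ is the number of the block containing $b$.

\subsection{Lowering one wire}\label{ss:lower}
The next Lemma is a form of the familiar sweeping argument for curves (see \cite{SH}), in which commutations are counted. Arguments of this kind for the highest wire appear in \cite{AD} and \cite{RR}.

Fix a wire $b$. Suppose that two reduced words $\bu,\bu'$ of $w$ list the crossings not involving $b$ in the same order $\gamma_1,\ldots,\gamma_N$. Let $B_t$ and $B'_t$ be the sets of wires below $b$ at the crossing $\gamma_t$, in $\bu$ and $\bu'$ respectively.

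\begin{lem*}
Assume that $B'_t\subseteq B_t$ for all $t$. Then $\bu$ can be transformed into $\bu'$ by at most $\sum_t|B_t\setminus B'_t|$ moves. The flips among them are one flip of $\{b,p,q\}$ for each $\gamma_t=pq$ with $p,q\in B_t\setminus B'_t$.
\end{lem*}

\begin{proof}
Use $t=0$ and $t=N+1$ for the two ends of the words, where $B_t=B'_t$. Between $\gamma_t$ and $\gamma_{t+1}$, the wire $b$ moves in only one direction, since the words are reduced. In particular, $\bu=\bu'$ if $B_t=B'_t$ for all $t$.

Call $t$ \emph{bad} if $B_t\neq B'_t$. For bad $t$, consider the wire immediately below $b$ at $\gamma_t$ in $\bu$. Let $T_t$ consist of the two wires of $\gamma_t$ if this wire is one of them, and of this wire alone otherwise. Then $T_t\subseteq B_t\setminus B'_t$. Say that $t$ is \emph{blocked on the right} if $T_t\cap B_{t+1}$ contains a wire $p<b$, and \emph{blocked on the left} if $T_t\cap B_{t-1}$ contains a wire $q>b$. In the first case $p\notin B'_{t+1}$, because $p$ has already crossed $b$ in $\bu'$, so $t+1$ is bad. Similarly, in the second case $t-1$ is bad.

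Suppose that bad indices exist and all are blocked. The least one is blocked on the right. Proceeding from it, one finds $t$ blocked on the right, by some $p<b$, with $t+1$ blocked on the left, by some $q>b$. Both $p$ and $q$ belong to $B_t\cap B_{t+1}$. If $q$ is above $p$ between $\gamma_t$ and $\gamma_{t+1}$, then $p\in T_t$ forces $\gamma_t=pq$. This is impossible, since the smaller wire is the upper one after a crossing. If $p$ is above $q$ there, then $q\in T_{t+1}$ forces $\gamma_{t+1}=pq$, which is likewise impossible.

So if $\bu\neq\bu'$, some bad $t$ is not blocked. The wires of $T_t$ greater than $b$ then cross $b$ immediately before $\gamma_t$, and those smaller than $b$ cross it immediately after. If $|T_t|=1$, the one such crossing can be commuted with $\gamma_t$. If $|T_t|=2$, the two such crossings and $\gamma_t$ are consecutive and can be flipped. In either case the move replaces $B_t$ by $B_t\setminus T_t$ and leaves the other sets unchanged. The Lemma follows by induction.
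\end{proof}

\section{Exchange steps}\label{S5}

\subsection{Definition of a step}\label{ss:step}
Let $\bu\neq\bv$ be reduced words of $w\in S_n$, with longest common prefix $\by$. Let $s$ be the next letter of $\bv$, and let $ab$, with $a<b$, be its crossing. Write $\bu=\by\,\bx\,s'\,\bz$, where $s'$ is the crossing $ab$ in $\bu$. The words $\bx s'$ and $s\bx$ represent the same permutation, so
\[ \bu^*:=\by\,s\,\bx\,\bz \]
is a reduced word of $w$. Call the passage from $\bu$ to $\bu^*$ the \emph{exchange step towards} $\bv$. It lengthens the common prefix, so repeated steps lead to $\bv$.

In $\bu$, the wire $a$ is below $b$ throughout $\bx$, and the two are adjacent at both ends of $\bx$. In $\bu^*$ their roles in $\bx$ are interchanged. A wire $p$ crossing one of $a,b$ in $\bx$ must cross both, in the same direction, and so
\begin{equation}\label{eq:outside}
p<a\quad\text{or}\quad p>b.
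\end{equation}
Call such a wire \emph{transversal}. Call a crossing of $\bx$ \emph{inner} if it involves neither $a$ nor $b$ and lies between them. Both wires of an inner crossing are transversal.

Let $L$ be the length of $\bx$. Let $g_t\geq1$ be the difference of the positions of $b$ and $a$ in $\bu$ after $t$ letters of $\bx$, and put $A=\sum_{t=0}^{L-1}(g_t-1)$.

\subsection{The cost of a step}\label{ss:cost}
The step is carried out by bringing the two wires together, sliding their crossing along them, and separating them again.

\begin{lem*}
One can transform $\bu$ into $\bu^*$ by at most $L+2A$ moves, in such a way that the following triangles are flipped once each and no others are flipped:
\begin{enumerate}
\item $\{a,b,p\}$, for each transversal wire $p$;
\item $\{a,p,q\}$ and $\{b,p,q\}$, for each inner crossing $pq$.
\end{enumerate}
\end{lem*}

\begin{proof}
Erase the wire $b$ from the part $\bx$ of $\bu$, and redraw it immediately above $a$. In the resulting word $\bx'$, each transversal wire crosses $a$ and $b$ in two consecutive letters. The crossings of $\bx'$ are those of $\bx$, so $\by\bx's'\bz$ is a reduced word of $w$.

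Lemma \ref{ss:lower} transforms $\bu$ into $\by\bx's'\bz$. At the $t$-th letter of $\bx$, if it does not involve $b$, the wire $b$ is lowered past at most $g_{t-1}-1$ wires. Hence at most $A$ moves are used, and the triangles flipped are the $\{b,p,q\}$ with $pq$ inner.

Next move the crossing $ab$ to the left through $\bx'$. It commutes with each letter involving neither $a$ nor $b$, and passes the two letters of a transversal wire $p$ by a flip of $\{a,b,p\}$. After at most $L$ moves one has $\by s\bx'\bz$.

Finally, Lemma \ref{ss:lower} applied to the wire $a$ transforms $\bu^*$ into $\by s\bx'\bz$ in at most $A$ moves, flipping the $\{a,p,q\}$ with $pq$ inner. Perform these moves in reverse.
\end{proof}

\section{Permutations of bounded width}\label{S6}

\subsection{Weights of signed triangles}\label{ss:weights}
Let $\kappa$ be as in \ref{ss:colour}. For a triangle $\tau=\{x<y<z\}$, define
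\begin{align*}
\nu_+(\tau)&=\bigl(\kappa(x)-1\bigr)+\bigl(\kappa(z)-\kappa(y)-1\bigr),\\
\nu_-(\tau)&=\bigl(k-\kappa(z)\bigr)+\bigl(\kappa(y)-\kappa(x)-1\bigr).
\end{align*}
Both are non-negative by \eqref{eq:colour}, and
\begin{equation}\label{eq:sum}
\nu_+(\tau)+\nu_-(\tau)=k-3.
\end{equation}
Comparison with \ref{ss:wires} gives the following rule. For a wire $c$ of $\tau$ and a sign $\epsilon$, the coefficient of $\kappa(c)$ in $\nu_\epsilon(\tau)$ is $1$ if $c$ passes above the opposite crossing when $\tau$ has sign $\epsilon$, and is $-1$ if it passes below.

\subsection{Proof of Theorem \ref{ss:A}}
Call a triangle \emph{wrong} in $\bu$ if its sign $\epsilon(\bu,\tau)$ differs from its sign in $\bv$. Put
\[ P(\bu,\bv)=\sum_{\tau\text{ wrong in }\bu}\bigl(1+2\nu_{\epsilon(\bu,\tau)}(\tau)\bigr). \]
We claim that an exchange step towards $\bv$ decreases $P$ by at least the number of flips in Lemma \ref{ss:cost}. Only the triangles listed there change sign.

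Let $p$ be transversal. The crossing $ab$ is the last crossing of $\{a,b,p\}$ in $\bu$ and the first in $\bv$. So this triangle is wrong in $\bu$ and not in $\bu^*$, and its flip decreases $P$ by at least $1$.

Let $pq$ be inner, and put $\tau_a=\{a,p,q\}$ and $\tau_b=\{b,p,q\}$. In $\bu$, the wire $a$ passes below $pq$ and $b$ passes above it. In $\bv$ this cannot happen, since $ab$ precedes $pq$ and so $a$ is above $b$ at that time. Hence at least one of $\tau_a,\tau_b$ is wrong in $\bu$. By \eqref{eq:outside}, the wire $a$ has the same rank in $\tau_a$ as $b$ has in $\tau_b$. The step therefore interchanges the signs of these two triangles. There are three cases.
\begin{enumerate}
\item Both are wrong in $\bu$. Then neither is wrong in $\bu^*$, and $P$ loses at least $2$.
\item Only $\tau_a$ is wrong in $\bu$. Then only $\tau_b$ is wrong in $\bu^*$, with the sign $\epsilon$ that $\tau_a$ had. The wire which has been replaced passes below $pq$, so \ref{ss:weights} gives $\nu_\epsilon(\tau_a)-\nu_\epsilon(\tau_b)=\kappa(b)-\kappa(a)\geq1$.
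\item Only $\tau_b$ is wrong in $\bu$. Then only $\tau_a$ is wrong in $\bu^*$, with the sign $\epsilon$ that $\tau_b$ had. The wire which has been replaced passes above $pq$, so $\nu_\epsilon(\tau_b)-\nu_\epsilon(\tau_a)=\kappa(b)-\kappa(a)\geq1$.
\end{enumerate}
In every case the two flips together decrease $P$ by at least $2$. This proves the claim.

Since $P(\bv,\bv)=0$, the exchange steps from $\bu$ to $\bv$ use at most $P(\bu,\bv)$ flips. The exchange steps from $\bv$ to $\bu$ use at most $P(\bv,\bu)$. The two sums run over the same triangles, with opposite signs, so \eqref{eq:sum} gives
\[ P(\bu,\bv)+P(\bv,\bu)=2(k-2)\,h_3(\bu,\bv). \]
One of the two sequences thus has at most $(k-2)h_3(\bu,\bv)$ flips. Each consists of at most $\binom n2$ steps of $O(n^3)$ moves, and the proofs of Lemmas \ref{ss:lower} and \ref{ss:cost} find each move in polynomial time. \qed

\subsection{Proof of Theorem \ref{ss:B}}
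Perform exchange steps from $\bu$ to $\bv$, and put $\Delta_0=\Delta(\bu,\bv)$. By Lemma \ref{ss:cost}, it suffices to bound the sums of $L$ and of $A$ over all steps.

In one step, the list of crossings changes as follows. First $ab$ is moved in front of the $L$ crossings of $\bx$, all of which follow it in $\bv$. Then $ap$ and $bp$ are interchanged for each transversal $p$. These two crossings are discordant, since $ab$ is the last crossing of $\{a,b,p\}$ before the step and the first in $\bv$. Interchanging a discordant pair of entries of a list decreases the number of discordant pairs. So the step decreases $\Delta$ by at least $L$, and
\begin{equation}\label{eq:L}
\sum L\leq\Delta_0.
\end{equation}

For an assignment $V$ of positions to the wires, put $\psi(V)=\sum_c\kappa(c)V(c)$. A crossing $pq$ with $p<q$ decreases $\psi$ by $\omega(pq):=\kappa(q)-\kappa(p)$, which lies between $1$ and $k-1$. Let $\Psi(\bu)$ be the sum of the values of $\psi$ after all prefixes of $\bu$. If $\bu$ lists its crossings as $\alpha_1,\ldots,\alpha_\ell$, then $\Psi(\bu)$ differs from $\sum_i i\,\omega(\alpha_i)$ by a number depending only on $w$. Interchanging two neighbouring entries of a list changes the latter sum by at most $k-2$. Hence
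\begin{equation}\label{eq:Psi}
\Psi(\bu)-\Psi(\bv)\leq(k-2)\Delta_0.
\end{equation}

Consider again one step, in the notation of \ref{ss:step}. Let $V_t$ be the assignment in $\bu$ after $t$ letters of $\bx$, and let $\overline V_t$ be obtained from it by interchanging $a$ and $b$. The step replaces $V_1,\ldots,V_L$ by $\overline V_0,\ldots,\overline V_{L-1}$. As $\psi(V_t)-\psi(\overline V_t)=\omega(ab)g_t$, one has
\begin{align*}
\Psi(\bu)-\Psi(\bu^*)&=\omega(ab)\sum_{t=0}^{L-1}g_t-\bigl(\psi(V_0)-\psi(V_L)\bigr)\\
&\geq (L+A)-(k-1)L.
\end{align*}
Summing over the steps and using \eqref{eq:L} and \eqref{eq:Psi} gives $\sum A\leq2(k-2)\Delta_0$. The number of moves is therefore at most $\sum(L+2A)\leq(4k-7)\Delta_0$. Lemma \ref{ss:planes}(c) completes the proof. \qed

\section{Closure and joins}\label{S7}

\subsection{Two facts on weak order}\label{ss:facts}
The right weak order on $W$ is given by $x\leq y$ if and only if $\Phi_x\subseteq\Phi_y$. Elements $x,y$ with a common upper bound have a join $x\vee y$. A \emph{suffix} of $z$ is an element $y$ such that $z=xy$ with lengths adding. The following results will be used.
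\begin{enumerate}
\item The set $\Phi_{x\vee y}$ is the smallest closed set containing $\Phi_x\cup\Phi_y$ \cite[Theorem 1.5]{Dy}. In particular, the join depends only on this union.
\item If $S$ is finite, there is a finite set $G\subseteq W$ containing $S$ and closed under suffixes and under those joins which exist \cite[Theorem 1.1]{DH}.
\end{enumerate}

\subsection{The grid of unions}\label{ss:grid}
Let $\bu,\bv$ be reduced words of $w$, with prefixes $u_i,v_j$, listing $\Phi_w$ as $\alpha_1,\ldots,\alpha_\ell$ and $\beta_1,\ldots,\beta_\ell$. For $0\leq i,j\leq\ell$, put $N_{i,j}=\Phi_{u_i}\cup\Phi_{v_j}$. Let $F$ be any function from these sets to $W$ such that $F(\Phi_{u_i})=u_i$ and $F(\Phi_{v_j})=v_j$.

Fix one reduced word for each element of $W$. Attach $F(N_{i,j})$ to the vertex $(i,j)$ of the square grid, and direct the edges towards increasing coordinates. Label an edge from $x$ to $y$ by the chosen word of $x^{-1}y$. The \emph{square} $(i,j)$ has two \emph{sides}, the words read along the two directed paths from $(i-1,j-1)$ to $(i,j)$.

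\begin{lem*}
One can transform $\bu$ into $\bv$ by replacing, once for each square, one of its sides by the other. The two sides are identical for all but at most $\Delta(\bu,\bv)$ squares.
\end{lem*}

\begin{proof}
Since $N_{\ell,j}=N_{i,\ell}=\Phi_w$, the two boundary paths from $(0,0)$ to $(\ell,\ell)$ read $\bu$ and $\bv$. Moving one path to the other across one square at a time gives the first assertion.

If $\alpha_i\in\Phi_{v_{j-1}}$, then $N_{i-1,j-1}=N_{i,j-1}$ and $N_{i-1,j}=N_{i,j}$, so the sides of the square $(i,j)$ are identical. The same holds if $\beta_j\in\Phi_{u_{i-1}}$. If $\alpha_i=\beta_j$, then $N_{i,j-1}=N_{i-1,j}=N_{i,j}$, with the same conclusion. In the remaining case, $\alpha_i$ precedes $\beta_j$ in $\bu$ and follows it in $\bv$. There are $\Delta(\bu,\bv)$ such squares.
\end{proof}

\subsection{Proof of Theorem \ref{ss:C}}
By \ref{ss:facts}(a), one may take $F(N_{i,j})=u_i\vee v_j$. Consider a square with initial vertex labelled $z$ and its two neighbours labelled $zx$ and $zy$. Left multiplication by $z$ is an order isomorphism from $[1,z^{-1}w]$ to $[z,w]$ \cite[Proposition 3.1.6]{BjBr}. So the fourth vertex has label $zx\vee zy=z(x\vee y)$. Both sides of the square are reduced words of $x\vee y$, and its other two edges represent suffixes of $x\vee y$.

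The edges on the two coordinate axes represent elements of $S$. By \ref{ss:facts}(b) and induction, every edge and every side of a square represents an element of $G$. Let $D$ be the largest value of $d$ on pairs of reduced words of a common element of the finite set $G$. Lemmas \ref{ss:grid} and \ref{ss:planes}(b) give
\[ h\leq d\leq D\Delta\leq D\tbinom M2h. \qed \]

\begin{rem*}
This grid of joins is a form of the reversing diagram studied in \cite{AD}. The use of finite sets such as $G$ to control reversing is from \cite{DDH}. For $W=S_n$ one must take $G=W$, so $D$ grows with $n$. The next section uses a function $F$ whose squares are small on average, uniformly in $n$.
\end{rem*}

\section{A variant with rounding in place of closure}\label{S8}

\subsection{Contracting a short word}\label{ss:quad}
The following estimate uses the normal form of \cite{AD}.

\begin{lem*}
If two words of total length $L$ represent the same element of $S_n$, their distance $d^\circ$ is at most $L^2$.
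\end{lem*}

\begin{proof}
Each permutation has a unique expression $\mathbf c_2\cdots\mathbf c_n$ with $\mathbf c_j=s_{j-1}s_{j-2}\cdots s_{i_j}$ and $1\leq i_j\leq j$, the factor being empty if $i_j=j$. Append a letter $s_m$, and write $i=i_n$. If $m=i-1$, the letter lengthens $\mathbf c_n$. If $m=i$, it cancels. If $m<i-1$, it commutes past $\mathbf c_n$. If $m>i$, commutations and one flip turn $\mathbf c_ns_m$ into $s_{m-1}\mathbf c_n$. In the last two cases the number of moves is at most the length of $\mathbf c_n$, and one continues with $\mathbf c_{n-1}$.

Restoring normal form thus costs at most the length of the previous normal form, and increases that length by at most one. A word of length $L'$ is therefore brought to normal form in at most $\binom{L'}2$ moves. Apply this to both words.
\end{proof}

\subsection{A scale function}\label{ss:scale}
A vector $\sigma\in\Z^n$ will be rounded to a permutation by perturbing its coordinates and sorting them. The size of the perturbation varies with the local crowding of the coordinates, in the manner of a Whitney decomposition.

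For $m>0$, let $\phi_m\colon\R\to[0,1]$ be $1$ on $[-m,m]$, $0$ outside $[-m-1,m+1]$, and linear in between. Write $t_+=\max(t,0)$. For $r\in\{1,2,4,\ldots\}$ and $z\in r\Z$, define
\begin{align*}
e_{z,r}&=\min\Bigl(1,\Bigl(\frac1r\sum_{a=1}^n\phi_2\Bigl(\frac{\sigma_a-z}r\Bigr)-7\Bigr)_{\!+}\Bigr),\\
f_{z,r}(y)&=r\,e_{z,r}^2\,\phi_4\Bigl(\frac{y-z}r\Bigr).
\end{align*}
Only finitely many $e_{z,r}$ are non-zero. Put $\rho_\sigma(y)=\max\bigl(1,\max_{z,r}f_{z,r}(y)\bigr)$.

\begin{lem*}
\begin{enumerate}
\item The function $\rho_\sigma$ is $1$-Lipschitz. It is identically $1$ if the coordinates of $\sigma$ are distinct.
\item If $R\geq\rho_\sigma(y)$, at most $16R$ indices $a$ satisfy $|\sigma_a-y|\leq R$.
\item If $\sigma'$ is obtained from $\sigma$ by changing $\sigma_b$ by $1$, then $|\rho_\sigma-\rho_{\sigma'}|\leq2$ everywhere, and $\sum_{a\neq b}|\rho_\sigma(\sigma_a)-\rho_{\sigma'}(\sigma_a)|$ is bounded by an absolute constant.
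\end{enumerate}
\end{lem*}

\begin{proof}
Each $f_{z,r}$ is $1$-Lipschitz. If the coordinates are distinct, the sum defining $e_{z,r}$ is less than $6r$. This proves (a).

For (b), choose a power $r$ of $2$ with $R<r\leq2R$, and $z\in r\Z$ with $|z-y|\leq r$. Then $re_{z,r}^2=f_{z,r}(y)<r$, so the sum defining $e_{z,r}$ is less than $8r$. Every index in question contributes $1$ to that sum.

For (c), mark the quantities for $\sigma'$ by primes. One has $|e_{z,r}-e'_{z,r}|\leq r^{-2}$, and the difference vanishes unless $|z-\sigma_b|\leq3r$. The latter condition holds for at most seven $z$ for each $r$. Call $(z,r)$ \emph{active at} $y$ if $f_{z,r}(y)=\rho_\sigma(y)>\rho_{\sigma'}(y)$. Wherever $\rho_\sigma>\rho_{\sigma'}$, some pair is active. For such a pair, $e_{z,r}>e'_{z,r}$ and
\begin{equation}\label{eq:active}
\rho_\sigma(y)-\rho_{\sigma'}(y)\leq r\bigl(e_{z,r}^2-e_{z,r}'^{\,2}\bigr)\leq 2e_{z,r}/r.
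\end{equation}
By symmetry, this gives the first assertion of (c).

If $(z,r)$ is active at $y$, then $|y-z|\leq5r$ and $\rho_\sigma(y)\leq r$. By (b) with $R=10r$, the pair is active at $\sigma_a$ for at most $160r$ indices $a$. Hence \eqref{eq:active} gives
\[ \sum_{a\neq b}\bigl(\rho_\sigma(\sigma_a)-\rho_{\sigma'}(\sigma_a)\bigr)_+\leq320\sum e_{z,r}, \]
where the last sum is over the pairs which are active somewhere. Among these choose $(z_0,r_0)$ with $r_0$ least, active at $y_0$. Then $|y_0-\sigma_b|\leq8r_0$. For any such pair $(z,r)$ with $r\geq8r_0$, it follows that $|y_0-z|\leq4r$, and so
\[ re_{z,r}^2=f_{z,r}(y_0)\leq\rho_\sigma(y_0)\leq r_0. \]
Consequently $\sum e_{z,r}\leq7\bigl(3+\sum_{m\geq3}2^{-m/2}\bigr)<30$. Interchanging $\sigma$ and $\sigma'$ completes the proof.
\end{proof}

\subsection{Random rounding}\label{ss:round}
Let $U_1,\ldots,U_n$ be independent and uniform on $[-\frac14,\frac14]$. The same variables are used for every $\sigma\in\Z^n$. Put
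\[ X_a(\sigma)=\sigma_a+\rho_\sigma(\sigma_a)U_a. \]
Let $\pi(\sigma)$ be the permutation which places the wires in increasing order of $X_a(\sigma)$; ties have probability zero. For two permutations, let $K$ denote the number of pairs of wires which they order differently. This is their distance in the Cayley graph.

\begin{prop*}
\begin{enumerate}
\item If $\sigma$ has distinct coordinates, then $\pi(\sigma)$ places the wires in increasing order of $\sigma_a$.
\item If $\sum_a|\sigma_a-\sigma'_a|=1$, then $\E\,K(\pi(\sigma),\pi(\sigma'))^2$ is bounded by an absolute constant.
\end{enumerate}
\end{prop*}

\begin{proof}
Part (a) follows from Lemma \ref{ss:scale}(a). For (b), write $\rho=\rho_\sigma$ and $X_a=X_a(\sigma)$. The density of $X_a$ is $2/\rho(\sigma_a)$ on the interval $|y-\sigma_a|\leq\rho(\sigma_a)/4$. For $y$ in that interval, the Lipschitz property gives $\frac45\rho(y)\leq\rho(\sigma_a)\leq\frac43\rho(y)$. By Lemma \ref{ss:scale}(b), at most $16\rho(y)$ of the densities are non-zero at $y$, so their sum is at most $40$. Thus
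\begin{equation}\label{eq:density}
\sum_c\Pr\bigl(|X_c-y|\leq\eta\bigr)\leq80\eta\qquad(y\in\R,\ \eta\geq0).
\end{equation}

By Lemma \ref{ss:scale}(a),(c), there are non-random numbers $\delta_a\in[0,2]$, with sum bounded by an absolute constant, such that $|X_a(\sigma)-X_a(\sigma')|\leq\delta_a$. Form a random graph on the wires by joining $a$ and $c$ when $|X_a-X_c|\leq\delta_a+\delta_c$. Its number $Y$ of edges is at least $K(\pi(\sigma),\pi(\sigma'))$.

Assign each edge to an endpoint $a$ with the larger $\delta_a$. Conditioning on $X_a$ and using \eqref{eq:density} gives $\mu:=\E Y\leq160\sum_a\delta_a$. Now $Y^2$ counts ordered pairs of edges. Equal edges contribute $\mu$ to its expectation. Disjoint edges contribute at most $\mu^2$, by independence. Given $X_a$, the edges at $a$ are independent and their expected number is at most $320$, by \eqref{eq:density} with $\eta=4$. So pairs of distinct edges at $a$ contribute at most $320$ times the expected degree of $a$. Altogether $\E Y^2\leq\mu^2+641\mu$.
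\end{proof}

\subsection{Proof of Theorem \ref{ss:D}}
For the lower bound, fix a triangle of $w$ or a pair of its crossings with no common wire. Any word for $w$ defines a walk on the hexagon of relative orders of the triangle, or on the square of relative orders of the two pairs of wires. The homotopy class of this walk, with endpoints fixed, is unchanged by inserting or deleting $s_is_i$. It is also unchanged by every move other than a flip of that triangle or a commutation of that pair. For each of the objects counted by $h(\bu,\bv)$, the walks of $\bu$ and $\bv$ pass on opposite sides of the polygon. Hence $h\leq d^\circ$.

For the upper bound, let $N$ be any set of pairs of wires. For $a<b$, declare $a$ to be below $b$ if $ab\notin N$, and above $b$ otherwise. This relation need not be transitive. Let $\sigma(N)_a$ be the number of wires declared to be below $a$, and put $F(N)=\pi(\sigma(N))$. If $N$ is the set of crossings of a permutation, then $F(N)$ is that permutation, by Proposition \ref{ss:round}(a). So $F$ may be used in \ref{ss:grid}.

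The sets at the ends of an edge of the grid differ in at most one pair. The corresponding vectors then differ by at most two unit changes of a coordinate. By Proposition \ref{ss:round}(b) and the triangle inequality, the total length of the four words around any square has second moment bounded by an absolute constant $C_0$. Lemmas \ref{ss:grid}, \ref{ss:quad} and \ref{ss:planes}(c) now give, on taking expectations,
\[ d^\circ(\bu,\bv)\leq C_0\,\Delta(\bu,\bv)\leq3C_0\,h(\bu,\bv). \qed \]

\end{document}
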